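\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{{\rm cf}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\bd}{{\rm bd}}
\newcommand{\Gu}{{\rm Gu}}
\newcommand{\CC}{{\rm CC}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\renewcommand{\thesubsection}{\thesection\Alph{subsection}}

\begin{document}

\title{Where the bad set for $\check I_\theta[\lambda]$ can reflect}
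\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that some member of $\check I_\theta[\lambda]$ is stationary in
every $\delta<\lambda$ of a given cofinality $\sigma\ge\theta^{+3}$. We take up
two questions.
\medskip

\noindent
(Q1) \quad Can ``stationary'' be strengthened to ``almost everything'', so that
the bad set does not reflect in $\delta$?
\smallskip

\noindent
(Q2) \quad Is the gap between $\theta$ and $\sigma$ needed?
\medskip

\noindent
Let $\mu$ be a singular strong limit cardinal. We show that one member of
$\check I[\mu^+]$ includes a club of every $\delta<\mu^+$ of uncountable
cofinality, except possibly when $\cf(\delta)$ is one of the first three
successors of a cardinal of cofinality $\cf(\mu)$. So for $\cf(\mu)=\aleph_0$
the bad set does not reflect in cofinality $\aleph_n$ for $n\ge4$, whatever the
value of $2^{\aleph_0}$. This answers a question of Shelah for these $n$. We
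also treat cardinals which are not successors of strong limits.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction, \pageref{intro}

\S(0A) \quad Background, \pageref{background}

\S(0B) \quad Results, \pageref{results}

\S(0C) \quad Definitions and quoted facts, \pageref{quoted}
\medskip

\noindent \S1 \quad On traces of small sets, \pageref{traces}

\S(1A) \quad Finding approachable points, \pageref{finding}

\S(1B) \quad From a stationary set to a club, \pageref{toclub}

\S(1C) \quad The bad set seldom reflects, \pageref{seldom}

\S(1D) \quad The exceptional cofinalities, \pageref{exceptional}

\section{Introduction}\label{intro}

\subsection{Background}\label{background}\
\medskip

For regular $\theta<\lambda$, Shelah's ideal $\check I_\theta[\lambda]$ consists
of the subsets of $S^\lambda_\theta$ almost all of whose members are
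approachable; see \cite{Sh108}, \cite[\S3]{Ei} and \S(0C). If one set generates
it over the non-stationary ideal, the complement of that set in
$S^\lambda_\theta$ is the \emph{bad set} $S^{\bd}_{\lambda,\theta}$. The central
case is $\lambda=\mu^+$ with $\mu$ singular and strong limit, and then the bad
set exists for every $\theta$. Relative to large cardinals,
$S^{\bd}_{\aleph_{\omega+1},\aleph_n}$ can be stationary. This is due to Shelah
\cite{Sh108} for $n=1$, to Jakob and Levine \cite{JL} for any given $n\ge1$ (see
also \cite{JP}), and to Jakob \cite{Ja} for all $n\ge1$ at once.

Where can the bad set reflect? By \cite{Sh108} it does not reflect in
cofinality $\sigma$ if $\sigma$ is large in the sense of cardinal arithmetic,
e.g.\ if $|\alpha|^\theta<\sigma$ for all $\alpha<\sigma$. Sharon and Viale
\cite{SV} derive approachability in cofinality $\sigma$ from simultaneous
stationary reflection at $\sigma$, for suitable $\sigma$. Without assumptions of
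these kinds, the best result we know is the main theorem of Shelah's
\cite{Sh1008}, Theorem 0.1 there, whose first part says:
\begin{enumerate}
\item[$(*)$] if $\aleph_0<\theta$ and $\theta^{+3}\le\sigma<\lambda$, all
regular, then there is $S\in\check I_\theta[\lambda]$ such that $S\cap\delta$ is
stationary in $\delta$ for each $\delta\in S^\lambda_\sigma$.
\end{enumerate}
This leaves room for the bad set to be stationary in $\delta$ as well, and
\cite[0.2]{Sh1008} restricts only its iterated reflection. Accordingly
\cite[\S(0A)]{Sh1008} asks whether, for $\mu$ strong limit of countable
cofinality, $S^{\bd}_{\mu^+,\aleph_1}$ can reflect stationarily often in
cofinality $\aleph_n$ when $\aleph_1<\aleph_n\le2^{\aleph_0}$. The same is asked
there for other values of $\cf(\mu)$.

\subsection{Results}\label{results}\
\medskip

The main theorem describes the approachable points below every ordinal of
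uncountable cofinality in the successor of a singular cardinal. Here
$\check I[\lambda,\mu]$ is the weak approachability ideal, see \ref{ideals}.

\begin{theorem}\label{main}
Let $\mu$ be singular, $\kappa=\cf(\mu)$ and $\lambda=\mu^+$. There is
$S\subseteq\lambda$ with the following properties.

\noindent
1) $S$ generates $\check I[\lambda,\mu]$ over the non-stationary ideal. If
$\theta<\mu$ is regular and $|\alpha|^{<\theta}\le\mu$ for all $\alpha<\mu$, then
$S\cap S^\lambda_\theta\in\check I_\theta[\lambda]$ and
$S^\lambda_\theta\setminus S$ is the bad set $S^{\bd}_{\lambda,\theta}$. If $\mu$
is strong limit then $S\in\check I[\lambda]$.

\noindent
2) For every $\delta<\lambda$ of uncountable cofinality $\sigma$, exactly one of
the following holds:
\begin{enumerate}
\item[(A)] $S$ includes a club of $\delta$;
\item[(B)] $\sigma=\chi^+$ for a singular $\chi$ of cofinality $\kappa$, and if
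$\langle\delta_i:i<\sigma\rangle$ is increasing continuous with limit $\delta$,
then $\{i<\sigma:\delta_i\notin S\}$ is stationary but has no stationary subset
in $\check I[\sigma,\chi]$;
\item[(C)] $\sigma\in\{\chi^{+2},\chi^{+3}\}$ and $\sigma\le\chi^\kappa$ for a
cardinal $\chi\ge\kappa$ of cofinality $\kappa$, and for all $\gamma$ in some
club of $\delta$ we have $\gamma\in S\Leftrightarrow\cf(\gamma)\le\chi$.
\end{enumerate}
\end{theorem}

For $\mu$ strong limit and $\sigma$ outside (B) and (C), this improves $(*)$ in
two ways. It gives a club in place of a stationary set. It also covers all
$\theta<\sigma$ together, including $\sigma=\theta^+$ and $\sigma=\theta^{+2}$,
since the restriction on $\sigma$ depends on $\cf(\mu)$ and not on $\theta$.

\begin{conclusion}\label{concl}
Let $\mu$ be singular strong limit, $\kappa=\cf(\mu)$ and $\lambda=\mu^+$.

\noindent
1) If $\kappa=\aleph_0$, some $S\in\check I[\lambda]$ includes a club of every
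$\delta<\lambda$ with $\aleph_4\le\cf(\delta)<\aleph_\omega$. Hence for
$4\le n<\omega$, no $S^{\bd}_{\lambda,\theta}$ reflects in stationarily many
$\delta\in S^\lambda_{\aleph_n}$.

\noindent
2) If $S^{\bd}_{\lambda,\theta}$ is stationary, then for some $n\le2$ there is a
stationary subset of $S^\lambda_{\theta^{+n}}$ reflecting in no ordinal of
cofinality $<\theta^{+\omega}$. One can take $n=0$ unless
$\theta\in\{\chi^+,\chi^{+2}\}$ for some $\chi$ of cofinality $\kappa$.
\end{conclusion}

Part (1) answers the question above for $n\ge4$. Part (2) sharpens
\cite[0.2(1)]{Sh1008} for these $\lambda$; no bound on $n$ is given there.

The next two theorems concern other $\lambda$. For the revised power
$\nu^{[\theta]}$ see \ref{revised}.

\begin{theorem}\label{general}
Let $\theta>\aleph_0$ and $\lambda>\theta^{+3}$ be regular with
$2^{<\theta}<\lambda$. Assume one of:
\begin{enumerate}
\item[(a)] $\lambda=\nu^+$ and $\nu^{[\theta]}\le\nu$ (this is automatic if
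$\lambda<\theta^{+\theta}$);
\item[(b)] the singular cardinal hypothesis.
\end{enumerate}
Then there is $S\in\check I_\theta[\lambda]$ as follows. Whenever
$\sigma\in[\theta^{+3},\lambda)$ is regular, $\langle\delta_i:i<\sigma\rangle$ is
an increasing continuous sequence in $\lambda$ and
$T\in\check I_\theta[\sigma]$, the set $\{i\in T:\delta_i\notin S\}$ is not
stationary.

In particular, if such a $\sigma$ is the successor of a regular cardinal, then
$S^\lambda_\theta\setminus S$ reflects in no $\delta\in S^\lambda_\sigma$.
\end{theorem}

\begin{theorem}\label{above}
Let $\mu$ be singular strong limit, e.g.\ $\beth_\omega$, and let $\lambda>\mu$
be any successor cardinal. There are $\kappa<\mu$ and $S\in\check I[\lambda]$
such that $S$ includes a club of every $\delta<\lambda$ with
$\kappa<\cf(\delta)<\mu$, except possibly when
$\cf(\delta)\in\{\chi^+,\chi^{+2},\chi^{+3}\}$ for some $\chi$ of cofinality
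$\le\kappa$.
\end{theorem}

Lastly, Chang's conjecture (see \ref{cc}) lowers the gap in $(*)$ for all
$\lambda$, with no cardinal arithmetic.

\begin{theorem}\label{chang}
Assume $\CC_\theta$ and let $\lambda>\theta^{+2}$ be regular. Then some
$S\in\check I_\theta[\lambda]$ reflects in every
$\delta\in S^\lambda_{\theta^{+2}}$. Under Chang's conjecture
$\CC_{\aleph_1}$, Conclusion \ref{concl}(1) holds with $3$ in place of $4$.
\end{theorem}

\begin{discussion}\label{credit}
1) Two things are not achieved. The cases $n=2,3$ of the question remain open in
ZFC. Also, $(*)$ holds for every regular $\lambda$ with no further hypothesis,
while our strengthenings have the hypotheses stated. In \S(1D) we show that
alternative (B) does occur above a supercompact cardinal, and that ruling out
(C) would refute
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_n,\aleph_{n-1})$ for
$n=2,3$.

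\noindent
2) The proofs rest on a zero-one law. If approachable points of one suitable
cofinality are stationary in $\delta$, then certain traces become constant below
$\delta$, and this makes almost all points approachable. The stationary set is
supplied by Shelah's proof of $(*)$, which we repeat in \ref{shelah}.

\noindent
3) Constancy of traces is a form of the local downward coherence of Viale's
covering matrices \cite{Vi}. Lambie-Hanson \cite[\S6]{LH} applies club guessing
and local downward coherence to abstract covering matrices, and the bound
$\kappa^{+4}$ appears there too. Lambie-Hanson and Stejskalov\'a \cite[\S4]{LS}
use club guessing to get such coherence on $\mu^+$ without cardinal arithmetic.
The case $\delta=\lambda=\mu^+$ of \ref{key}(2) is in essence their result, and
we claim no novelty for \ref{main}(1). Working along a club of a single $\delta$
is an idea of Sharon and Viale \cite[\S2]{SV}, and the counting in \ref{union}
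and in the bound $\sigma\le\chi^\kappa$ parallels theirs. As far as we know,
\ref{main}(2) and \ref{concl}--\ref{chang} are new.
\end{discussion}

\subsection{Definitions and quoted facts}\label{quoted}\

\begin{notation}
$S^\lambda_\theta$ is the set of ordinals below $\lambda$ of cofinality $\theta$,
and $S^\lambda_{\le\theta}$, $S^\lambda_{<\theta}$ are the corresponding sets of
limit ordinals. A set \emph{reflects} in $\delta$ if $\cf(\delta)>\aleph_0$ and
it meets every club of $\delta$. For a set $a$ of ordinals, $\cl(a)$ is its
closure in the order topology; note that $|\cl(a)|=|a|$. Increasing sequences of
ordinals are strictly increasing. We often use that two increasing continuous
sequences with the same regular uncountable length and the same limit agree on a
club.
\end{notation}

\begin{definition}\label{ideals}
Let $\lambda$ be regular uncountable.

\noindent
1) Let $\bar a=\langle a_\alpha:\alpha<\lambda\rangle$ be a sequence of bounded
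subsets of $\lambda$. A limit ordinal $\gamma<\lambda$ is
\emph{$\bar a$-approachable} if it has an unbounded subset $u$ of order type
$\cf(\gamma)$ such that for each $\beta<\gamma$ there is $\alpha<\gamma$ with
$u\cap\beta=a_\alpha$. It is \emph{weakly} $\bar a$-approachable if this holds
with $u\cap\beta\subseteq a_\alpha$.

\noindent
2) $T\subseteq\lambda$ belongs to $\check I[\lambda]$ if for some $\bar a$ and
some club $C$ of $\lambda$, all members of $T\cap C$ are $\bar a$-approachable.
We let $\check I_\theta[\lambda]=\{T\in\check I[\lambda]:T\subseteq
S^\lambda_\theta\}$.

\noindent
3) For an infinite cardinal $\chi\le\lambda$, the ideal $\check I[\lambda,\chi]$
is defined as in (2), using weak approachability and only sequences with
$|a_\alpha|<\chi$ for all $\alpha$.
\end{definition}

Our theorems use $\check I[\lambda]$ only for successor $\lambda$ or in a fixed
cofinality, so the customary extra demand $\cf(\gamma)<\gamma$ would change
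nothing.

\begin{remark}\label{easy}
1) $\lambda\in\check I[\lambda,\lambda]$, as witnessed by $a_\alpha=\alpha$.

\noindent
2) If $T\in\check I[\lambda]$ and $T\subseteq S^\lambda_{\le\chi}$ then
$T\in\check I[\lambda,\chi]$. Indeed, we may replace each $a_\alpha$ of
cardinality $\ge\chi$ by $\emptyset$.
\end{remark}

\begin{definition}\label{revised}
For regular $\rho\le\nu$, let $\nu^{[\rho]}$ be the least size of a family
$\cQ\subseteq[\nu]^{\le\rho}$ such that each member of $[\nu]^{\le\rho}$ is
covered by fewer than $\rho$ members of $\cQ$.
\end{definition}

If $\rho\le\nu<\rho^{+\rho}$ then $\nu^{[\rho]}\le\nu$, by induction on $\nu$.
Indeed, for $\nu>\rho$ in this interval $\cf(\nu)\ne\rho$, so each member of
$[\nu]^{\le\rho}$ is a union of fewer than $\rho$ bounded subsets of $\nu$.

\begin{definition}\label{cc}
For regular uncountable $\theta$, let $\CC_\theta$ say that every
$p\in\cH(\theta^{+2})$ belongs to some $N\prec(\cH(\theta^{+2}),\in)$ with
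$N\cap\theta\in\theta$ and $|N\cap\theta^+|=\theta$. Thus $\CC_{\aleph_1}$ is
Chang's conjecture
$(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$.
\end{definition}

We quote three theorems of Shelah. The last is needed only for \ref{above}.

\begin{fact}\label{facts}
1) (\cite[Ch.~III]{Shg}; see \cite[\S2]{AM}.) For regular uncountable $\rho$
there is $\langle c_\zeta:\zeta\in S^{\rho^{+2}}_\rho\rangle$, with $c_\zeta$ a
club of $\zeta$ of order type $\rho$, such that each club of $\rho^{+2}$ includes
some $c_\zeta$.

\noindent
2) (\cite[\S4]{Sh351}; see \cite[\S3]{Ei}.) If $\tau$ is regular then
$S^{\tau^+}_{<\tau}\in\check I[\tau^+]$.

\noindent
3) (\cite{Sh460}.) If $\mu$ is singular strong limit and $\nu\ge\mu$, then
$\nu^{[\rho]}\le\nu$ for all sufficiently large regular $\rho<\mu$.
\end{fact}

\section{On traces of small sets}\label{traces}

\subsection{Finding approachable points}\label{finding}\

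\begin{convention}\label{context}
Let $\lambda$ be regular and let $\mu$ be a cardinal, not necessarily singular,
with $\aleph_0<\mu<\lambda$. Let $\Omega=(2^\lambda)^+$ and let $<^*$ well order
$\cH(\Omega)$. Fix an increasing continuous chain
$\bar M=\langle M_\alpha:\alpha<\lambda\rangle$ of elementary submodels of
$(\cH(\Omega),\in,<^*)$ such that:
\begin{enumerate}
\item[(a)] $|M_\alpha|<\lambda$ and $\alpha\subseteq M_\alpha\cap\lambda\in\lambda$;
\item[(b)] $\lambda,\mu\in M_0$ and $\bar M\rest(\alpha+1)\in M_{\alpha+1}$.
\end{enumerate}
Put $M_\lambda=\bigcup_{\alpha<\lambda}M_\alpha$. By (a), each member of
$M_\alpha$ of cardinality $<\lambda$ is a subset of $M_\alpha$.
\end{convention}

\begin{definition}\label{good}
1) $E=\{\gamma<\lambda:M_\gamma\cap\lambda=\gamma\}$. This is a club of $\lambda$
consisting of limit ordinals.

\noindent
2) For $\alpha\le\lambda$ let $\cP_\alpha=M_\alpha\cap[\lambda]^{<\mu}$, and let
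$J_\alpha$ be the family of all subsets of members of $\cP_\alpha$. Both
sequences are $\subseteq$-increasing and continuous.

\noindent
3) $G$ is the set of $\gamma\in E$ having an unbounded subset $u$ of order type
$\cf(\gamma)$ such that $u\cap\beta\in J_\gamma$ for all $\beta<\gamma$. The set
$G^*$ is defined likewise with $u\cap\beta\in M_\gamma$.

\noindent
4) $B=E\setminus G$.
\end{definition}

\begin{observation}\label{basic}
1) $G\in\check I[\lambda,\mu]$ and $G^*\in\check I[\lambda]$.

\noindent
2) $E\cap S^\lambda_{\aleph_0}\subseteq G^*\cap S^\lambda_{\le\mu}\subseteq G$.

\noindent
3) If $\theta\le\mu$ is regular and $|\alpha|^{<\theta}<\lambda$ for all
$\alpha<\mu$, then $G\cap S^\lambda_\theta\subseteq G^*$. If $\mu$ is strong limit
then $G\subseteq G^*$.
\end{observation}

\begin{proof}
1) List $\cP_\lambda$ as $\langle a_\alpha:\alpha<\lambda\rangle$. For a club of
$\gamma$ we have $\cP_\gamma\subseteq\{a_\alpha:\alpha<\gamma\}$. For $G^*$, list
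instead the bounded subsets of $\lambda$ which belong to $M_\lambda$.

2) Immediate from the definitions.

3) If $z\in\cP_\gamma$, then $[z]^{<\theta}$ belongs to $M_\gamma$ and has
cardinality $<\lambda$, so it is included in $M_\gamma$. If $\mu$ is strong limit,
the same holds for the power set of $z$.
\end{proof}

\begin{definition}\label{gu}
For regular $\rho<\partial$, let $\Gu(\partial,\rho)$ say that there is a family
$\cA$ of at most $\partial$ subsets of $\partial$ with this property: each club of
$\partial$ includes a set $a$ of order type $\rho$ such that
$a\cap\varepsilon\in\cA$ for all $\varepsilon\in a$.
\end{definition}

By \ref{facts}(1), $\Gu(\rho^{+2},\rho)$ holds for all regular uncountable $\rho$.
The next claim and its proof are Shelah's \cite[\S(1A)]{Sh1008}, in the form we
need.

\begin{claim}\label{shelah}
Assume $\aleph_0<\rho=\cf(\rho)\le\mu$, $\partial\in\{\rho^+,\rho^{+2}\}$ and
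$\Gu(\partial,\rho)$. If $\delta=\sup(E\cap\delta)\le\lambda$ and
$\cf(\delta)>\partial$, then $G^*\cap S^\lambda_\rho$ reflects in $\delta$, and
hence so does $G\cap S^\lambda_\rho$.
\end{claim}

\begin{proof}
As $\rho,\partial\in M_0$, there is a witness $\cA\in M_0$ to
$\Gu(\partial,\rho)$. As $\partial<\lambda$, we have $\cA\subseteq M_0$. Let
$C\subseteq E$ be a club of $\delta$. Since $|\cA|\le\partial<\cf(\delta)$, we can
choose by induction an increasing continuous $f:\partial+1\to C$ such that
\begin{enumerate}
\item[$\odot$] if $\varepsilon<\partial$, $b\in\cA$, $b\subseteq\varepsilon$ and
$f[b]\in M_\delta$, then $f[b]\in M_{f(\varepsilon+1)}$.
\end{enumerate}
The ordinal $f(\partial)$ lies in $M_\delta$ and has cofinality $\partial$. So
there is an increasing continuous cofinal $g:\partial\to f(\partial)$ in
$M_\delta$. The functions $f,g$ agree on a club of $\partial$. Let $a$ be a subset
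of this club as in \ref{gu}.

For $\varepsilon\in a$ we have
$f[a\cap\varepsilon]=g[a\cap\varepsilon]\in M_\delta$, so by $\odot$ this set
belongs to $M_{f(\varepsilon+1)}$. Hence $f[a]$ witnesses that
$f(\sup a)\in G^*\cap S^\lambda_\rho\cap C$.
\end{proof}

\subsection{From a stationary set to a club}\label{toclub}\
\medskip

In this subsection we assume in addition that $\lambda=\nu^+$; so $\mu\le\nu$.

\begin{definition}\label{settle}
1) For $x\subseteq\lambda$ let $J_\alpha\rest x=\{y\in J_\alpha:y\subseteq x\}$.
We say that $x$ \emph{settles} in a limit ordinal $\delta\le\lambda$ if
$J_\delta\rest x=J_\beta\rest x$ for some $\beta<\delta$.

\noindent
2) A regular cardinal $\rho<\mu$ is \emph{tame} if $\rho\ne\cf(\mu)$ and there is
$\cQ\subseteq[\nu]^{<\mu}$ of cardinality $\le\nu$ such that for every
$t:\rho\to\nu$, some $q\in\cQ$ satisfies $|t^{-1}[q]|=\rho$.

\noindent
3) For $\beta<\lambda$ let $h_\beta$ be the $<^*$-first function from $\nu$ onto
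$\cP_\beta$. For $b\in[\lambda]^{<\mu}$, $q\in[\nu]^{<\mu}$ and a cardinal
$\tau<\mu$, let
\[
Z(b,q,\tau)=\bigcup\{h_\beta(i):\beta\in b,\ i\in q,\ |h_\beta(i)|\le\tau\}.
\]
\end{definition}

\begin{observation}\label{tame}
1) Let $\rho<\mu$ be regular and $\rho\ne\cf(\mu)$. If $\nu=\mu$ or
$\nu^{[\rho]}\le\nu$, then $\rho$ is tame.

\noindent
2) Let $q\in M_0\cap[\nu]^{<\mu}$ and $\tau<\mu$. Then
$Z(\{\beta\},q,\tau)\in\cP_{\beta+1}$ for every $\beta<\lambda$. If $\gamma\in E$
and $b\in\cP_\gamma$, then $Z(b,q,\tau)\in\cP_\gamma$.

\noindent
3) Let $\rho$ be tame, and for $\xi<\rho$ let $\beta_\xi<\lambda$ and
$z_\xi\in\cP_{\beta_\xi}$. Then there are an unbounded $w\subseteq\rho$,
$q\in M_0\cap[\nu]^{<\mu}$ and $\tau<\mu$ such that
$z_\xi\subseteq Z(\{\beta_\xi\},q,\tau)$ for all $\xi\in w$.
\end{observation}

\begin{proof}
For regular $\rho\ne\cf(\mu)$ we have:
\begin{enumerate}
\item[$\odot$] every function from a set of size $\rho$ into $\mu$ is bounded
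below $\mu$ on a subset of size $\rho$.
\end{enumerate}

1) If $\nu=\mu$, let $\cQ$ be the set of ordinals below $\mu$ and use $\odot$. If
$\nu^{[\rho]}\le\nu$, take $\cQ$ as in \ref{revised} and use the regularity of
$\rho$.

2) The set $Z(b,q,\tau)$ has cardinality at most $|b|\cdot|q|\cdot\tau<\mu$. It
is definable from $\lambda,\mu,b,q,\tau$ and $\bar M\rest(\sup(b)+1)$. If
$b=\{\beta\}$, these parameters lie in $M_{\beta+1}$. If $\gamma\in E$ and
$b\in\cP_\gamma$, then $\sup(b)\in M_\gamma\cap\lambda=\gamma$, so they lie in
$M_\gamma$.

3) Take a witness $\cQ\in M_0$ to tameness; then $\cQ\subseteq M_0$. Choose
$t(\xi)<\nu$ with $z_\xi=h_{\beta_\xi}(t(\xi))$, and $q\in\cQ$ with
$|t^{-1}[q]|=\rho$. Now apply $\odot$ to the function $\xi\mapsto|z_\xi|$ on
$t^{-1}[q]$.
\end{proof}

First, approachable points make traces settle.

\begin{claim}\label{key}
Let $\rho$ be tame and $x\in[\lambda]^{<\rho}$.

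\noindent
1) $x$ settles in every $\gamma\in G\cap S^\lambda_\rho$.

\noindent
2) If $G\cap S^\lambda_\rho$ reflects in $\delta\le\lambda$, then $x$ settles in
$\delta$.
\end{claim}

\begin{proof}
1) Let $u$ witness $\gamma\in G$, and suppose that $x$ does not settle in
$\gamma$. So for each $\beta<\gamma$ some $z\in\cP_\gamma$ has
$z\cap x\notin J_\beta$. As $u$ has order type $\rho$, we can choose by induction
an increasing sequence $\langle\gamma_\xi:\xi<\rho\rangle$ in $u$, necessarily
cofinal in $\gamma$, and sets $z_\xi$ such that
\begin{enumerate}
\item[$(*)_1$] $z_\xi\in\cP_{\gamma_{\xi+1}}$ and
$z_\xi\cap x\notin J_{\gamma_\xi}$.
\end{enumerate}
Let $w,q,\tau$ be given by \ref{tame}(3) for $\beta_\xi=\gamma_{\xi+1}$. Since
$|x|<\rho=\cf(\rho)$, there is $\zeta<\rho$ such that
\begin{enumerate}
\item[$(*)_2$] $x\cap\bigcup_{\xi\in w}z_\xi\subseteq
\bigcup_{\xi\in w\cap\zeta}z_\xi$.
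\end{enumerate}
By the choice of $u$, some $b\in\cP_\gamma$ includes $u\cap\gamma_{\zeta+1}$. So
$\gamma_{\xi+1}\in b$ for all $\xi<\zeta$. Let $Z=Z(b,q,\tau)$. Then
\begin{enumerate}
\item[$(*)_3$] $z_\xi\cap x\subseteq Z$ for every $\xi\in w$.
\end{enumerate}
[Why? For $\xi\in w\cap\zeta$ we have
$z_\xi\subseteq Z(\{\gamma_{\xi+1}\},q,\tau)\subseteq Z$. Now use $(*)_2$.]

By \ref{tame}(2), $Z\in\cP_\gamma$. As $w$ is unbounded in $\rho$, there is
$\xi\in w$ with $Z\in\cP_{\gamma_\xi}$. For this $\xi$, $(*)_3$ contradicts
$(*)_1$.

2) Let $U=\{\beta<\lambda:J_{\beta+1}\rest x\ne J_\beta\rest x\}$. By continuity,
$x$ settles in a limit ordinal $\gamma\le\lambda$ iff $U\cap\gamma$ is bounded in
$\gamma$. If $x$ does not settle in $\delta$, the accumulation points of $U$ below
$\delta$ form a club of $\delta$. This club meets $G\cap S^\lambda_\rho$,
contradicting (1).
\end{proof}

Second, settling passes to larger sets. This is what removes the gap between
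$\theta$ and $\sigma$.

\begin{claim}\label{union}
Let $\delta\le\lambda$ and let $\rho<\cf(\delta)$ be tame. If
$\langle x_\xi:\xi<\rho\rangle$ is a $\subseteq$-increasing sequence of sets which
settle in $\delta$, then $x=\bigcup_{\xi<\rho}x_\xi$ settles in $\delta$.
\end{claim}

\begin{proof}
As $\rho<\cf(\delta)$, there is $\beta<\delta$ with
$J_\delta\rest x_\xi=J_\beta\rest x_\xi$ for all $\xi<\rho$. Let
$y\in J_\delta\rest x$. For each $\xi$ choose $z_\xi\in\cP_\beta$ including
$y\cap x_\xi$. Apply \ref{tame}(3) with $\beta_\xi=\beta$ to get $w,q,\tau$. Then
\[
y=\bigcup_{\xi\in w}(y\cap x_\xi)\subseteq Z(\{\beta\},q,\tau)\in\cP_{\beta+1}.
\]
Hence $J_\delta\rest x=J_{\beta+1}\rest x$.
\end{proof}

Third, when traces settle, approachability transfers from $\cf(\delta)$ to
$\delta$.

\begin{claim}\label{transfer}
Assume:
\begin{enumerate}
\item[(a)] $\sigma$ is regular uncountable and $\langle\delta_i:i<\sigma\rangle$
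is an increasing continuous sequence in $E$ with limit $\delta\le\lambda$;
\item[(b)] $\aleph_0\le\chi\le\sigma$ and every $x\in[\lambda]^{<\chi}$ settles in
$\delta$;
\item[(c)] $T\in\check I[\sigma,\chi]$.
\end{enumerate}
Then there is a club $C$ of $\sigma$ such that $\delta_j\in G$ whenever
$j\in T\cap C$ and $\cf(j)<\mu$.
\end{claim}

\begin{proof}
Let $\bar a=\langle a_k:k<\sigma\rangle$ and the club $C_0$ witness (c). The set
$x_k=\{\delta_i:i\in\cl(a_k)\}$ has cardinality $<\chi$. So by (b) there is
$F:\sigma\to\sigma$ such that
\begin{enumerate}
\item[$\odot$] $J_\delta\rest x_k=J_{\delta_{F(k)}}\rest x_k$ for all $k<\sigma$.
\end{enumerate}
Let $C$ be the club of limit ordinals in $C_0$ which are closed under $F$. Let
$j\in T\cap C$ with $\cf(j)<\mu$. By \ref{basic}(2) we may assume
$\cf(j)>\aleph_0$.

Let $v\subseteq j$ witness that $j$ is weakly $\bar a$-approachable. As
$\delta_j\in M_\delta$, there is a club $c\in M_\delta$ of $\delta_j$ of order
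type $\cf(j)$; so $c\in\cP_\delta$. Put
\[
u=c\cap\{\delta_i:i\in\cl(v)\cap j\}.
\]
This is an intersection of two clubs of $\delta_j$. So it is unbounded in
$\delta_j$, and its order type is $\cf(j)=\cf(\delta_j)$.

Given $i<j$, choose $k<j$ with $v\cap i\subseteq a_k$. Then
$\cl(v)\cap i\subseteq\cl(a_k)$, so
$u\cap\delta_i\subseteq c\cap x_k\in J_\delta\rest x_k$. Since $F(k)<j$, we get
$u\cap\delta_i\in J_{\delta_j}$ from $\odot$. Thus $u$ witnesses $\delta_j\in G$.
\end{proof}

\begin{claim}\label{least}
Assume $B$ reflects in $\delta<\lambda$ and $\sigma=\cf(\delta)<\mu$. Then some
subset of $\lambda$ does not settle in $\delta$, and the least cardinality $\chi$
of such a set satisfies:
\begin{enumerate}
\item[(a)] $\aleph_0\le\chi<\sigma$;
\item[(b)] $\cf(\chi)$ is not tame;
\item[(c)] if $\rho>\chi$ is tame, then $G\cap S^\lambda_\rho$ does not reflect in
$\delta$, and $\sigma\le\rho^{+2}$.
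\end{enumerate}
\end{claim}

\begin{proof}
As $B\subseteq E$, we have $\delta=\sup(E\cap\delta)$. So there is a sequence as
in \ref{transfer}(a). Suppose that every set of cardinality $<\sigma$ settles in
$\delta$. By \ref{easy}(1) we can apply \ref{transfer} with $\chi=\sigma$ and
$T=\sigma$. Then $G$ includes a club of $\delta$, contrary to the assumption.
So $\chi$ exists and $\chi<\sigma$. Finite sets settle in $\delta$, hence (a)
holds.

A set of cardinality $\chi$ is an increasing union of $\cf(\chi)$ smaller sets, so
(b) follows from \ref{union}. The first assertion of (c) follows from
\ref{key}(2). The second follows from the first by \ref{shelah} with
$\partial=\rho^{+2}$.
\end{proof}

\subsection{The bad set seldom reflects}\label{seldom}\

\begin{proof}[Proof of \ref{main}]
Use \ref{context} with the given $\lambda$ and $\mu$, so $\nu=\mu$. Let
$S=\lambda\setminus B$; thus $S\cap E=G$. By \ref{tame}(1),
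\begin{enumerate}
\item[$\boxplus_1$] every regular $\rho<\mu$ other than $\kappa$ is tame.
\end{enumerate}
Also
\begin{enumerate}
\item[$\boxplus_2$] $S^\lambda_{\le\kappa}\subseteq S$.
\end{enumerate}
[Why? Let $\gamma\in E$ and let $u$ be unbounded in $\gamma$ of order type
$\cf(\gamma)\le\kappa$. For $0<\beta<\gamma$ there is a surjection
$\pi:\mu\to\beta$ in $M_\gamma$. As $|u\cap\beta|<\cf(\mu)$, for some $\alpha<\mu$
we have $u\cap\beta\subseteq\pi[\alpha]\in\cP_\gamma$.]
\smallskip

1) By \ref{basic}(1), $S\in\check I[\lambda,\mu]$. Every $x\in[\lambda]^{<\mu}$
settles in $\lambda$, by \ref{shelah} and \ref{key}(2) for $\rho=(|x|+\kappa)^+$.
Apply \ref{transfer} with $\sigma=\lambda$, $\chi=\mu$ and the increasing
enumeration of $E$, which is the identity on a club. It shows that every member
of $\check I[\lambda,\mu]$ is included in $S$ modulo a non-stationary set. By
\ref{easy}(2) the same holds for every member of $\check I[\lambda]$. The
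remaining assertions now follow from \ref{basic}(1),(3).
\smallskip

2) The alternatives are mutually exclusive. Indeed, in (B) and (C) the set
$\delta\setminus S$ is stationary in $\delta$, and $\sigma$ is the successor of a
singular cardinal in (B) and of a regular one in (C).

Assume that (A) fails, i.e.\ $B$ reflects in $\delta$. Note that $\sigma<\mu$, and
let $\chi$ be as in \ref{least}. By $\boxplus_1$ and \ref{least}(b),
$\cf(\chi)=\kappa$. So $\chi^+$ is tame, and \ref{least}(a),(c) give
\begin{enumerate}
\item[$\boxplus_3$] $\chi^+\le\sigma\le\chi^{+3}$.
\end{enumerate}
Moreover
\begin{enumerate}
\item[$\boxplus_4$] $\sigma\le\chi^\kappa$.
\end{enumerate}
[Why? Let $x\in[\lambda]^\chi$ not settle in $\delta$. If $\chi^\kappa<\sigma$,
there is $\beta<\delta$ with $J_\delta\cap[x]^{\le\kappa}\subseteq J_\beta$. Let
$\langle\mu_i:i<\kappa\rangle$ be an increasing sequence of cardinals with limit
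$\mu$, and let $Z_i=Z(\{\beta\},\mu_i,\mu_i)\in\cP_{\beta+1}$. Each member of
$J_\beta$ is included in some $Z_i$. Take $y\in J_\delta\rest x$ outside
$J_{\beta+1}$, and for each $i<\kappa$ pick $\alpha_i\in y\setminus Z_i$. Then
$\{\alpha_i:i<\kappa\}$ belongs to $J_\delta\cap[x]^{\le\kappa}$ but not to
$J_\beta$, a contradiction.]

Fix an increasing continuous $\langle\delta_i:i<\sigma\rangle$ in $E$ with limit
$\delta$. By the minimality of $\chi$, clause \ref{transfer}(b) holds.
\smallskip

\noindent
\underline{Case 1}: $\sigma=\chi^+$.

If $\chi=\kappa$, then by $\boxplus_2$ we have $\delta_j\in S$ for all limit $j$,
so (A) holds. Hence $\chi>\kappa$, i.e.\ $\chi$ is singular. The set
$\{i:\delta_i\notin S\}$ is stationary, and by \ref{transfer} it has no stationary
subset in $\check I[\sigma,\chi]$. Any other sequence as in (B) agrees with ours
on a club, so (B) holds.
\smallskip

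\noindent
\underline{Case 2}: $\sigma\in\{\chi^{+2},\chi^{+3}\}$.

By \ref{facts}(2) and \ref{easy}(2), $S^\sigma_{\le\chi}\in\check I[\sigma,\chi]$.
So by \ref{transfer}, for a club of limit $j<\sigma$ we have
$\cf(j)\le\chi\Rightarrow\delta_j\in G$. There are at most two regular cardinals
in $(\chi,\sigma)$, and they are tame. So by \ref{least}(c), for a club of limit
$j<\sigma$ we have $\cf(j)>\chi\Rightarrow\delta_j\notin G$. With $\boxplus_4$
this gives (C).
\end{proof}

\begin{proof}[Proof of \ref{concl}]
We continue with the notation of the last proof.

1) For $\kappa=\aleph_0$ and $\aleph_4\le\sigma<\aleph_\omega$, neither (B) nor
(C) is possible. Changing the bad set by a non-stationary set changes its set of
reflection points by a non-stationary set, so the second assertion follows.

2) Let $B_k=B\cap S^\lambda_{\theta^{+k}}$ for $k<\omega$. So $B_0$ is stationary,
and $\theta>\kappa$ by $\boxplus_2$. We claim:
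\begin{enumerate}
\item[$\odot$] if $B_k$ reflects in $\delta<\lambda$ and
$\cf(\delta)<\theta^{+\omega}$, then $\delta\in B_\ell$ for some $\ell$ with
$k<\ell\le2$, and $\theta\in\{\chi^+,\chi^{+2}\}$ for some $\chi$ of cofinality
$\kappa$.
\end{enumerate}
[Why? Necessarily $\sigma:=\cf(\delta)=\theta^{+\ell}$ with $\ell>k$. So (C)
holds, for some $\chi<\theta^{+k}$. As $\chi$ is singular or equal to $\kappa$,
in fact $\chi<\theta$. Now $\theta^{+\ell}\le\chi^{+3}$ gives $\ell\le2$ and
$\theta\in\{\chi^+,\chi^{+2}\}$. Also $\delta\in E$ and $\sigma$ is tame. If
$\delta\in G$, then by \ref{key}(1) every set of cardinality $<\sigma$ settles in
$\delta$, contradicting \ref{least}(a). So $\delta\in B_\ell$.]

If $\theta$ is not of the form given in $\odot$, then $B_0$ is as required.
Otherwise let $n\le2$ be maximal with $B_n$ stationary, and let $C$ be a club of
$\lambda$ disjoint from $B_\ell$ for $n<\ell\le2$. Every reflection point of
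$B_n\cap C$ below $\lambda$ lies in $C$, so by $\odot$ the set $B_n\cap C$ is as
required.
\end{proof}

\begin{proof}[Proof of \ref{general}]
If $|\alpha|^{<\theta}<\lambda$ for all $\alpha<\lambda$, then a list of
$[\lambda]^{<\theta}$ witnesses $S^\lambda_\theta\in\check I_\theta[\lambda]$, and
$S=S^\lambda_\theta$ works. So assume otherwise. Then
\begin{enumerate}
\item[$\odot$] $\lambda$ is a successor $\nu^+$, and $\mu$ in \ref{context} can be
chosen so that $\theta$ is tame and $|\alpha|^{<\theta}<\lambda$ for all
$\alpha<\mu$.
\end{enumerate}
[Why? Under (a) let $\mu=\theta^+$, and use \ref{tame}(1) and
$\theta^{<\theta}=2^{<\theta}$. Under (b), every infinite $\chi$ satisfies
$\chi^{<\theta}\le2^{<\theta}+\chi^+$, and $\chi^{<\theta}\le2^{<\theta}+\chi$ if
$\cf(\chi)\ge\theta$; see \cite[5.22]{Je}. Take $\nu<\lambda$ with
$\nu^{<\theta}\ge\lambda$. It follows that $\lambda=\nu^+$, that
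$\cf(\nu)<\theta$, and that $|\alpha|^{<\theta}\le\nu$ for $\alpha<\nu$. Let
$\mu=\nu$ and use \ref{tame}(1).]

Let $S=S^\lambda_\theta\setminus B$. By \ref{basic},
$S\in\check I_\theta[\lambda]$. Let $\sigma$, $\langle\delta_i:i<\sigma\rangle$
and $T$ be given, and let $\delta=\sup_i\delta_i$. If $E\cap\delta$ is bounded in
$\delta$, then $\delta_i\in S$ for all large $i\in T$.

Otherwise the sequence agrees on a club with an increasing continuous sequence in
$E$, so we may assume that all $\delta_i\in E$. As $\sigma>\theta^{+2}$, the set
$G\cap S^\lambda_\theta$ reflects in $\delta$ by \ref{shelah}. By \ref{key}(2),
every set of cardinality $<\theta$ settles in $\delta$. By \ref{easy}(2),
$T\in\check I[\sigma,\theta]$. So \ref{transfer} with $\chi=\theta$ gives the
conclusion.

For the last sentence of the theorem take $T=S^\sigma_\theta$, using
\ref{facts}(2).
\end{proof}

\begin{proof}[Proof of \ref{above}]
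Use \ref{context} with the given $\mu$ and $\lambda=\nu^+$, and let
$S=\lambda\setminus B$. By \ref{basic}, $S\in\check I[\lambda]$. By \ref{facts}(3)
and \ref{tame}(1), there is a regular $\kappa\in[\cf(\mu),\mu)$ such that all
regular cardinals in $(\kappa,\mu)$ are tame.

Suppose $B$ reflects in $\delta$ and $\kappa<\cf(\delta)<\mu$. Let $\chi_0$ be the
cardinal given by \ref{least}, and let $\chi=\max\{\chi_0,\kappa\}$. By
\ref{least}(a),(b), $\chi<\cf(\delta)$ and $\cf(\chi)\le\kappa$. As $\chi^+$ is
tame, \ref{least}(c) gives $\cf(\delta)\le\chi^{+3}$.
\end{proof}

\subsection{The exceptional cofinalities}\label{exceptional}\
\medskip

The next proof shrinks a club repeatedly, as in Shelah's proof of \ref{facts}(1).
A Chang submodel then picks out a stage at which the guess is correct.

\begin{claim}\label{ccgu}
$\CC_\theta$ implies $\Gu(\theta^+,\theta)$.
\end{claim}

\begin{proof}
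Suppose that $\Gu(\theta^+,\theta)$ fails. Fix surjections
$g_\beta:\theta\to\beta$ for $0<\beta<\theta^+$. We choose a decreasing sequence
$\langle e_\xi:\xi\le\theta\rangle$ of clubs of $\theta^+$, starting with
$e_0=\theta^+\setminus\{0\}$ and intersecting at limits. Given $e_\xi$ with
$\xi<\theta$, let
\[
\cA_\xi=\{g_\beta[\xi]\cap e_\xi:0<\beta<\theta^+\}.
\]
This family does not witness $\Gu(\theta^+,\theta)$. So there is a club
$e_{\xi+1}\subseteq e_\xi$ such that
\begin{enumerate}
\item[$\odot$] no $a\subseteq e_{\xi+1}$ of order type $\theta$ has
$a\cap\beta\in\cA_\xi$ for all $\beta\in a$.
\end{enumerate}
Let $N$ be as in \ref{cc} and contain the sequences of the $g_\beta$ and of the
$e_\xi$. Put $\xi=N\cap\theta$ and $a=N\cap e_\theta$.

For nonzero $\beta\in N\cap\theta^+$ we have $N\cap\beta=g_\beta[\xi]$, which has
cardinality $<\theta$. So $N\cap\theta^+$ has order type $\theta$. By
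elementarity $a$ is cofinal in it, so $a$ also has order type $\theta$.

If $\alpha\in N\cap\theta^+$ and $\alpha\notin e_\theta$, then the least
$\eta<\theta$ with $\alpha\notin e_\eta$ lies in $N$, hence is below $\xi$. Thus
$a=N\cap e_\xi$. So for $\beta\in a$ we have
$a\cap\beta=g_\beta[\xi]\cap e_\xi\in\cA_\xi$. As $a\subseteq e_{\xi+1}$, this
contradicts $\odot$.
\end{proof}

\begin{proof}[Proof of \ref{chang}]
Use \ref{context} with $\mu=\theta$. Let
$S=S^\lambda_\theta\setminus(E\setminus G^*)$, which is in
$\check I_\theta[\lambda]$ by \ref{basic}(1). Let
$\delta\in S^\lambda_{\theta^{+2}}$. If $E\cap\delta$ is bounded in $\delta$, then
$S$ includes a tail of $S^\lambda_\theta\cap\delta$. Otherwise $S$ reflects in
$\delta$ by \ref{ccgu} and \ref{shelah}, with $\rho=\theta$ and
$\partial=\theta^+$.

For the second assertion return to the proof of \ref{main}, with
$\kappa=\aleph_0$. If $B$ reflects in some $\delta$ of cofinality $\aleph_3$, then
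$\delta=\sup(E\cap\delta)$ and (C) holds with $\chi=\aleph_0$. So
$G\cap S^\lambda_{\aleph_1}$ does not reflect in $\delta$. This contradicts
\ref{ccgu} and \ref{shelah}.
\end{proof}

Finally we explain why (B) and (C) appear in \ref{main}. Both parts below are
variants of known arguments; see \cite{Sh108} for (1), and \cite{Cu}, \cite{SV}
for (2).

\begin{observation}\label{sharp}
Let $\mu,\kappa,\lambda,S$ be as in the proof of \ref{main}.

\noindent
1) If there is a supercompact cardinal in $(\kappa,\mu)$, then (B) holds for
stationarily many $\delta<\lambda$.

\noindent
2) If $\mu=\aleph_\omega$, $n\in\{2,3\}$ and
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_n,\aleph_{n-1})$, then
(C) holds for stationarily many $\delta\in S^\lambda_{\aleph_n}$.
\end{observation}

\begin{proof}
1) Let $\tau\in(\kappa,\mu)$ be supercompact. By a theorem of Shelah,
$S^\lambda_{<\tau}\notin\check I[\lambda,\mu]$; see \cite[\S3]{Ei} or
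\cite[\S1]{SV}. So $B'=B\cap S^\lambda_\theta$ is stationary for some
$\theta<\tau$. Let $j:V\to M$ witness that $\tau$ is $\lambda$-supercompact. In
$M$, the ordinal $\sup j[\lambda]$ has cofinality $\lambda$, the set $j(B')$
reflects in it, and it belongs to $j(C)$ for each club $C$ of $\lambda$. So $B'$
reflects in stationarily many $\delta$ of cofinality $>\theta^{+2}$. For such
$\delta$, (A) fails. So does (C), as it would give $\chi<\theta$ and hence
$\cf(\delta)\le\theta^{+2}$.

2) Given a club $C\subseteq E$, take $N\prec(\cH(\Omega),\in,<^*)$ containing
$\bar M$ and $C$, with $|N\cap\lambda|=\aleph_n$ and $|N\cap\mu|=\aleph_{n-1}$.
For $\beta\in N\cap\lambda$ we have $|N\cap\beta|\le\aleph_{n-1}$. So
$\delta=\sup(N\cap\lambda)$ has cofinality $\aleph_n$, and it is a limit point of
$C$. For $\beta\in N\cap\lambda$, the set
\[
\{\min(\mu\setminus Z(\{\beta\},\aleph_k,\aleph_k)):k<\omega\}
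\]
is included in $N\cap\mu$ and belongs to $J_{\beta+1}\setminus J_\beta$. Hence
$N\cap\mu$ does not settle in $\delta$. By \ref{union}, some countable set does
not settle in $\delta$. By \ref{key}(2), $G\cap S^\lambda_{\aleph_1}$ does not
reflect in $\delta$. So (A) fails, and (C) is the only remaining alternative.
\end{proof}

To our knowledge, the consistency of the hypothesis of \ref{sharp}(2) is open.
For $n=2,3$, Theorem \ref{main} shows that the bad set can reflect in an ordinal
of cofinality $\aleph_n$ only by containing almost all points of uncountable
cofinality below it. So for $\mu$ strong limit of countable cofinality, what
remains of Shelah's question is equivalent to asking whether $(*)$ can fail for
$\lambda=\mu^+$, $\theta=\aleph_1$ and $\sigma\in\{\aleph_2,\aleph_3\}$.

\end{document}
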